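# Pure traction problems in incompressible elasticity: expansions to every order with optimal remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mainini and Percivale proved that incompressible finite elasticity under small dead loads converges variationally to linearized elasticity. Their convergence is weak and has no rate. We prove an asymptotic expansion of the minimal energy, and of all almost minimizers, in the load parameter $h$. If the linearized problems have $L^q$ regularity, the energy remainder is $o(h^q)$, and this exponent is optimal for every $q\ge2$. The result holds in every dimension, for all loads with zero resultant, and for energies with merely linear growth. For smooth data we also prove that global minimizers exist, with no convexity assumption.

## 1. Setting and known results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected open set with Lipschitz boundary, and let $1\le p\le2$. Write $\mathbb M=\mathbb R^{n\times n}$, $d(F)=\operatorname{dist}(F,SO(n))$ and $\mathbb E(u)=\operatorname{sym}\nabla u$. Integrals, norms $\|\cdot\|_r$ and mean values $\langle\cdot\rangle$ refer to $\Omega$ unless stated otherwise.

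Let $g(t)=t^2$ for $0\le t\le1$ and $g(t)=\frac2pt^p-\frac2p+1$ for $t\ge1$. This function is convex and increasing, and
$$\min(t^2,t^p)\le g(t)\le\min(t^2,2t^p),\qquad g(s+t)\le2g(s)+2g(t).\tag{1}$$

Fix a real number $q\ge2$ and put $M=\lfloor q\rfloor$, $K=\lfloor q/2\rfloor$. The stored energy $W:\Omega\times\mathbb M\to[0,\infty]$ is Lebesgue–Borel measurable and satisfies the following conditions, uniformly for a.e. $x$. We often omit $x$ from the notation.

* **(W1)** $W(x,RF)=W(x,F)$ for $R\in SO(n)$, $W(x,I)=0$, and $W(x,F)=\infty$ if $\det F\ne1$.
* **(W2)** $W(x,F)\ge c_0\,g(d(F))$, where $c_0>0$.
* **(W3)$_q$** On a fixed ball around $I$, the function
$$\hat W(x,F)=W\big(x,(\det F)^{-1/n}F\big)+(\det F-1)^2$$
is $C^M$ in $F$ with bounded derivatives. Moreover $|D^M\hat W(x,F)-D^M\hat W(x,I)|\le\omega(|F-I|)$, where $\omega$ is nondecreasing and $\omega(t)=o(t^{q-M})$ as $t\to0$.

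The load $\mathcal L$ is any bounded linear functional on $W^{1,p}(\Omega;\mathbb R^n)$ that vanishes on constants. Equivalently, $\mathcal L(y)=\int G:\nabla y$ for some $G\in L^{p'}(\Omega;\mathbb M)$. The total energy is
$$E_h(y)=\int W(x,\nabla y)\,dx-h\mathcal L(y),\qquad y\in W^{1,p}(\Omega;\mathbb R^n).$$

Let $\mathcal R$ be the set of rotations that maximize $\mathcal L(Rx)$. The strict compatibility condition is
$$\mathcal L(Ax)=0\quad\text{and}\quad\mathcal L(A^2x)<0\qquad\text{for all skew }A\ne0.\tag{L}$$
It implies $\mathcal R=\{I\}$, because $\operatorname{sym}R-I$ is the square of a skew matrix for every rotation $R$.

### Known results

Variational linearization began with Dal Maso, Negri and Percivale [DNP]. It was extended to (W2) with $p>1$ in [ADD]. For compressible traction problems, see Maddalena, Percivale and Tomarelli [MPT], and Maor and Mora [MM], who treated all loads by means of the set $\mathcal R$.

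For incompressible traction problems, Mainini and Percivale [MP1] assumed $n=3$, $p>1$, (W1), (W2), (W3)$_2$ and (L). They proved that $h^{-2}(\inf E_h+h\mathcal L(x))$ converges to the minimum of the linearized energy, and that the rescaled strains of almost minimizers converge weakly in $L^p$. Jesenko and Schmidt [JS] treated loads with vanishing first moments, in any dimension.

The strongest result I know for general loads is again due to Mainini and Percivale [MP2]. For $n=3$ and $p>1$ it replaces (L) by $I\in\mathcal R$. It gives convergence of the infima and weak convergence of suitably rotated displacements. These incompressible results give no rate and no higher-order term.

For smooth data, the perturbation method of Signorini and Stoppelli gives local branches of equilibria; see [LD, Wa] for incompressible bodies. This method does not identify global minimizers. Global minimality of small smooth equilibria is known in certain Dirichlet problems [Zh, NS, GKLP].

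## 2. New results

### The hierarchy of linear problems

Put $Q(x,A)=\frac12D^2\hat W(x,I)[A,A]$. By (W1) and (W2), $Q$ depends only on $\operatorname{sym}A$, and $Q(x,A)\ge c_1|\operatorname{sym}A|^2$ with $c_1>0$. For $Z=(A,s)\in\mathbb M\times\mathbb R$ define
$$\Lambda(x,Z)=\hat W(x,I+A)+s\big(\det(I+A)-1\big).$$
Then $\Lambda$ and $D\Lambda$ vanish at $Z=0$, and the quadratic part of $\Lambda$ is $\Lambda_2=Q(x,A)+s\operatorname{tr}A$. Let
$$V=\{u\in H^1(\Omega;\mathbb R^n):\langle u\rangle=0,\ \langle\nabla u\rangle\text{ symmetric}\},\qquad \mathcal H=\{(\nabla u,\pi):u\in V,\ \pi\in L^2\}.$$

Korn's inequality holds on $V$, and $\operatorname{div}:V\to L^2$ is onto. By the standard saddle point theorem, for each $Y\in L^2(\Omega;\mathbb M\times\mathbb R)$ there is a unique $TY\in\mathcal H$ with
$$\int D\Lambda_2(TY)\cdot Z=\int Y\cdot Z\qquad\text{for all }Z\in\mathcal H.\tag{2}$$
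The operator $T$ is bounded on $L^2$. It solves the linear incompressible traction problem.

Let $[t^j]$ denote the $j$-th Taylor coefficient at $t=0$, taken pointwise in $x$. For $R\in\mathbb M$ define $Z_j(R)=(\nabla u_j(R),\pi_j(R))$ by the Signorini-type recursion
$$Z_1=T(R^TG,0),\qquad Z_j=-T\Big([t^j]\,D\Lambda\big(tZ_1+\dots+t^{j-1}Z_{j-1}\big)\Big)\quad(j\ge2).\tag{3}$$

**Definition.** The data are *$q$-regular* if (W3)$_q$ holds, $G\in L^q$, and $Z_j(R)\in L^{q/j}$ for $1\le j\le K$ and all $R\in\mathbb M$.

The definition makes sense inductively. If $Z_i\in L^{q/i}$ for $i<j\le K$, then the argument of $T$ in (3) lies in $L^{q/j}\subset L^2$ by Hölder's inequality. For $q<4$ only the linear solution $Z_1$ is involved.

We call the data *smooth* if $\partial\Omega$ is $C^\infty$, $G\in C^\infty(\overline\Omega)$, and $\hat W$ is $C^\infty$ on $\overline\Omega$ times a neighbourhood of $I$.

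**Proposition 1.**

(a) Under (W3)$_2$ the data are always $2$-regular.

(b) There is $q_0=q_0(\Omega,Q)>2$ such that, for $2\le q<q_0$, the conditions (W3)$_q$ and $G\in L^q$ imply $q$-regularity.

(c) Smooth data are $q$-regular for every $q$.

For $q$-regular data put $Z^t=\sum_{j=1}^Kt^jZ_j(R)=(\nabla w_{t,R},\pi_{t,R})$, and define
$$e_1(R)=-\mathcal L(Rx),\qquad e_k(R)=\int[t^k]\big(\Lambda(Z^t)-tR^TG:\nabla w_{t,R}\big)\quad(2\le k\le M),$$
$$P_h(R)=\sum_{k=1}^Mh^ke_k(R).$$
Each $Z_j$ and each $e_k$ is a homogeneous polynomial in $R$. From (2) we get
$$e_2(R)=\min\Big\{\int Q(x,\nabla u)-\mathcal L(Ru):\ u\in V,\ \operatorname{div}u=0\Big\},$$
with minimizer $u_1(R)$. For $R\in\mathcal R$ the space $V$ may be replaced by $H^1$, since $\mathcal L(RAx)=0$ for skew $A$. If $q\ge3$, then
$$e_3(R)=\int\tfrac16D^3\hat W(x,I)[\nabla u_1]^3-\tfrac12\pi_1\operatorname{tr}\big((\nabla u_1)^2\big).$$

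### Statements

For a deformation $y$, let $R_y$ be any rotation nearest to $\langle\nabla y\rangle$.

**Theorem A (expansion).** Let the data be $q$-regular. There are $c>0$ and a nonnegative function $\rho(h)=o(h^q)$ such that the following holds for all small $h>0$.

(i) Every $y\in W^{1,p}$ satisfies, with $R=R_y$,
$$E_h(y)\ge P_h(R)+c\int g\big(|R^T\nabla y-I-\nabla w_{h,R}|\big)-\rho(h).$$

(ii) For every $R\in SO(n)$ there is a smooth diffeomorphism $y$ of $\mathbb R^n$ with $\det\nabla y=1$ in $\Omega$ and
$$\|R^T\nabla y-I-\nabla w_{h,R}\|_2^2+|E_h(y)-P_h(R)|\le\rho(h).$$

Consequently,
$$\inf E_h=\min_{SO(n)}P_h+o(h^q),\tag{4}$$
and every $y$ satisfies, with $R=R_y$,
$$P_h(R)-\min P_h+c\int g\big(|R^T\nabla y-I-\nabla w_{h,R}|\big)\le E_h(y)-\inf E_h+2\rho(h).\tag{5}$$

**Corollary B (rates).** Let the data be $q$-regular, and put $m_1=\min_{SO(n)}e_1$, $m_2=\min_{\mathcal R}e_2$. Then
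$$h^{-2}(\inf E_h-hm_1)=m_2+O(h)+o(h^{q-2}).$$

Suppose $E_h(y)\le\inf E_h+\gamma h^2$ with $0\le\gamma\le1$, and put $\varepsilon=\gamma+h^{-2}\rho(h)$. If $R_0\in\mathcal R$ is nearest to $R_y$, then
$$|R_y-R_0|\le C(\sqrt{h\varepsilon}+h),\qquad e_2(R_0)-m_2\le C(\varepsilon+h),$$
$$\big\|h^{-1}(R_y^T\nabla y-I)-\nabla u_1(R_0)\big\|_p\le C(\sqrt\varepsilon+h).$$

Assume in addition (L). Write $y=x+hv$ and $u_*=u_1(I)$. Then
$$\|\mathbb E(v)-\mathbb E(u_*)\|_p\le C(\sqrt\gamma+h)+o(h^{q/2-1}).\tag{6}$$
Moreover, $\inf E_h=\sum_{k=1}^Mm_kh^k+o(h^q)$ for constants $m_k$. If $q\ge3$, the first correction to linear elasticity is
$$m_3=e_3(I)+\min_{A\text{ skew}}\big\{-\tfrac12\mathcal L(A^2x)-\mathcal L(Au_*)\big\}.$$

**Theorem C (optimality).** Let $n\ge2$, $p=2$ and $s>2$. On the unit ball there are a load satisfying (L) and two homogeneous isotropic energies $W_1,W_2$, equal near $SO(n)$, with the following properties. Both sets of data are $q$-regular for all $q\in[2,s)$, and for small $h$,
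$$\inf E_h^{(2)}-\inf E_h^{(1)}\ge ch^s.$$
Also, $\|\mathbb E(v)-\mathbb E(u_*)\|_2\ge ch^{s/2-1}$ whenever $E_h^{(2)}(x+hv)<\infty$.

The two materials have the same $P_h$. Hence the exponent $q$ in (4) cannot be increased for any $q\ge2$. The exponent $q/2-1$ in (6) cannot be increased for $2\le q<4$.

**Theorem D (existence and uniqueness).** Let the data be smooth, and fix an integer $k>n/2$. For small $h$, $E_h$ attains its minimum on $W^{1,p}$. Every minimizer $y$ is a $C^1$ embedding of $\overline\Omega$ and satisfies
$$\Big\|R_y^T\nabla y-I-\sum_{j=1}^Jh^j\nabla u_j(R_y)\Big\|_{H^k}\le C_Jh^{J+1}\qquad\text{for every }J\ge1.$$
Under (L) the minimizer is unique up to translations.

The main new tool is the following approximation theorem. Its right-hand side contains only first derivatives, and the power $N$ is arbitrary.

**Theorem E (volume-preserving correction).** Let $\delta>0$ and $N\ge2$. For $w\in H^1(\Omega;\mathbb R^n)$ put
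$$\mathcal D(w)=\int_{\{|\nabla w|\le1\}}\Big(|\det(I+\nabla w)-1|^2+|\nabla w|^N\Big)+\int_{\{|\nabla w|>1\}}|\nabla w|^2.$$
There is a smooth diffeomorphism $x+v$ of $\mathbb R^n$ such that
$$\det(I+\nabla v)=1\text{ in }\Omega,\qquad|\nabla v|\le\delta,\qquad\|\nabla v-\nabla w\|_2^2\le C(\Omega,\delta,N)\,\mathcal D(w).$$
If $w\in V$, one can take $v|_\Omega\in V$.

### Comparison with earlier work

1. The case $q=2$ needs no assumption beyond those of [MP1, MP2], and it upgrades weak convergence to strong convergence. It also covers all $n\ge2$ and the endpoint $p=1$. That endpoint includes the Varga rubber model $W=\operatorname{tr}\sqrt{F^TF}-n$, which [MP1, MP2] exclude.
2. Suppose $D^2\hat W$ is Hölder continuous in $F$, uniformly in $x$, and $G\in L^r$ for some $r>2$. The latter is automatic if $p<2$. Proposition 1(b) then gives an algebraic rate on every Lipschitz domain, with merely measurable elastic moduli.
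3. For smooth data, the perturbation series describes the global minimizers to every order.

## 3. Standard tools and proof of Proposition 1

Besides the Calderón–Zygmund estimates, we use the following known facts.

**(F1) Lipschitz truncation** [FJM1, Proposition A.1]. For $u\in W^{1,1}(\Omega;\mathbb R^n)$ and $\lambda>0$ there is a Lipschitz map $\tilde u$ with $|\nabla\tilde u|\le C\lambda$ such that $\mathcal N=\{u\ne\tilde u\}$ satisfies
$$|\mathcal N|\le C\lambda^{-1}\int_{\{|\nabla u|>\lambda\}}|\nabla u|.$$
Hence $\nabla u=\nabla\tilde u$ a.e. outside $\mathcal N$, and for $r\ge1$,
$$\int_{\mathcal N}(\lambda+|\nabla u|+|\nabla\tilde u|)^r\le C\int_{\{|\nabla u|>\lambda\}}|\nabla u|^r.\tag{7}$$

**(F2) Second-order truncation** [Li, FJM2]. Let $B$ be a ball, $1<r<\infty$, $\Psi\in W^{2,r}(B)$ and $\lambda>0$. There is $\tilde\Psi$ with $\|\tilde\Psi\|_{W^{2,\infty}(B)}\le C\lambda$ and $|\{\Psi\ne\tilde\Psi\}|\le C\lambda^{-r}\|\Psi\|_{W^{2,r}(B)}^r$.

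**(F3) Rigidity** [FJM1, Theorem 3.1]. For $y\in H^1(\Omega;\mathbb R^n)$ there is $R\in SO(n)$ with $\|\nabla y-R\|_2\le C\|d(\nabla y)\|_2$.

**(F4) Bogovskii's theorem** [Ga, §III.3]. On a bounded Lipschitz domain, for $1<r<\infty$, the divergence has a bounded linear right inverse from the mean-zero functions in $L^r$ to $W_0^{1,r}$.

**(F5) Elliptic regularity** [ADN, LD]. If $\partial\Omega$ and the coefficients of $Q$ are smooth, then $T$ is bounded on every $H^k$, $k\ge0$. This is the classical regularity theory for the traction problem of the generalized Stokes system.

*Proof of Proposition 1.* Part (a) holds because $p'\ge2$. Part (c) follows from (F5) by induction on $j$.

For (b), let $V_r$ be the $W^{1,r}$ analogue of $V$, and let $X_r=V_r\times L^r$. The space $V_r$ is complemented in $W^{1,r}$ by a projection independent of $r$. So the spaces $X_r$ and $(X_{r'})^*$, $1<r<\infty$, form complex interpolation scales. The bilinear form in (2) defines a bounded operator $X_r\to(X_{r'})^*$, which is invertible for $r=2$.

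By Shneiberg's theorem [Sh], invertibility at an interior point of such a scale persists at nearby points. Since $X_r\subset X_2$ for $r\ge2$, the operator $T$ is bounded on $L^r$ for $2\le r<q_0$, with some $q_0\in(2,4)$. In this range $K=1$, which proves (b). ∎

## 4. Proof of Theorem E

Flows of divergence-free fields are the usual source of incompressible recovery sequences; see [MP1]. The error estimate for the flow of one fixed field involves its second derivatives. We avoid this by choosing a new field at each small time step. We then repeat the whole construction as a finite Newton iteration.

Fix an open ball $B\supset\overline\Omega$. The set $B\setminus\overline\Omega$ has finitely many components $U_i$, each a Lipschitz domain. Fix

* functions $\mu_i\in C_c^\infty(U_i)$ with integral $1$;
* an open set $\Omega'$ with $\overline\Omega\subset\Omega'\Subset B$, disjoint from the supports of the $\mu_i$;
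* a cutoff $\zeta\in C_c^\infty(B)$ equal to $1$ on $\Omega'$.

Let $\mathcal G_\epsilon$ be the set of smooth maps $\Phi:\mathbb R^n\to\mathbb R^n$ with
$$\Phi=\mathrm{id}\text{ outside }B,\qquad|\nabla\Phi-I|\le\epsilon,\qquad\det\nabla\Phi=1\text{ in }\Omega.$$
For $\epsilon\le\frac12$, the first two conditions make $\Phi$ a $2$-bi-Lipschitz diffeomorphism with $|\Phi-\mathrm{id}|\le C\epsilon$. For small $\epsilon$ these two conditions therefore give
$$\Phi(\overline\Omega)\subset\Omega',\qquad\operatorname{supp}\mu_i\subset\Phi(U_i).\tag{8}$$

The first lemma truncates a vector potential, as in the solenoidal truncation of [BDS].

**Lemma 2.** Let $2\le r<\infty$. There are $\epsilon_r\in(0,\frac12]$, small enough for (8), and a constant $C$ with the following property. Let $\Phi\in\mathcal G_{\epsilon_r}$, $a\in W^{1,2r}(\Phi(\Omega);\mathbb R^n)$ and $\lambda>0$, and put $\alpha=\|\nabla a\|_{L^{2r}(\Phi(\Omega))}$. Then there is $b\in C_c^\infty(B;\mathbb R^n)$ with
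$$\operatorname{div}b=0\text{ in }\Omega',\qquad|\nabla b|\le\lambda,\qquad\|\nabla b\|_{L^{2r}(B)}\le C\alpha,$$
$$\|\nabla b-\nabla a\|_{L^r(\Phi(\Omega))}\le C\|\operatorname{div}a\|_{L^r(\Phi(\Omega))}+C\alpha^2/\lambda.$$

*Proof.* By rescaling $\lambda$, it suffices to obtain $|\nabla b|\le C\lambda$. If $\alpha=0$ or $\alpha\ge\lambda$, take $b=0$. So assume $0<\alpha<\lambda$.

*Extension.* Subtract a constant from $a$, extend $a\circ\Phi$ from $\Omega$ to $B$, and compose with $\Phi^{-1}$. This gives an extension $a\in W_0^{1,2r}(B)$ of norm at most $C\alpha$. The fluxes $c_i=\int_{\Phi(U_i)}\operatorname{div}a$ satisfy $|c_i|\le C\alpha$.

For small $\epsilon_r$, (F4) holds on $\Phi(U_i)$ with a constant independent of $\Phi$. Indeed, the divergence, pulled back and multiplied by the Jacobian, is the operator $\xi\mapsto\operatorname{cof}\nabla\Phi:\nabla\xi$. By Piola's identity it maps $W_0^{1,2r}(U_i)$ to mean-zero functions. It differs from $\operatorname{div}$ by at most $C\epsilon_r$ in norm, so a Neumann series gives a right inverse.

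We may therefore modify $a$ in each $\Phi(U_i)$, keeping the bound $C\alpha$, so that after extension by zero
$$\operatorname{div}a=\mathbf 1_{\Phi(\Omega)}\operatorname{div}a+\sum_ic_i\mu_i\qquad\text{in }\mathbb R^n.$$

*Potential.* Let $\Gamma$ be the fundamental solution of $\Delta$, and let $\Psi_{kl}=\Gamma*(\partial_la_k-\partial_ka_l)$. Then $\Psi$ is skew, $\|\Psi\|_{W^{2,2r}(B)}\le C\alpha$, and
$$a=\operatorname{div}\Psi+\sum_ic_i\nabla\Gamma*\mu_i+\nabla\Gamma*(\mathbf 1_{\Phi(\Omega)}\operatorname{div}a).$$

*Truncation.* Apply (F2) with exponent $2r$ to the entries $\Psi_{kl}$, $k<l$. We get a skew field $\tilde\Psi$ that differs from $\Psi$ on a set of measure at most $C(\alpha/\lambda)^{2r}$. Using Hölder's inequality on that set, we obtain on $B$
$$\|\tilde\Psi\|_{W^{2,\infty}}\le C\lambda,\qquad\|\tilde\Psi\|_{W^{2,2r}}\le C\alpha,\qquad\|\tilde\Psi-\Psi\|_{W^{2,r}}\le C\alpha^2/\lambda.$$
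After mollifying at a small enough scale, $\tilde\Psi$ is smooth and satisfies these bounds near $\operatorname{supp}\zeta$. Put
$$b=\zeta\Big(\operatorname{div}\tilde\Psi+\sum_ic_i\nabla\Gamma*\mu_i\Big).$$
Since $\tilde\Psi$ is skew, $\operatorname{div}b=\sum c_i\mu_i=0$ in $\Omega'$. The two bounds on $\nabla b$ follow from those on $\tilde\Psi$ and from $|c_i|\le C\alpha\le C\lambda$. On $\Phi(\Omega)$,
$$a-b=\operatorname{div}(\Psi-\tilde\Psi)+\nabla\Gamma*(\mathbf 1_{\Phi(\Omega)}\operatorname{div}a),$$
and the Calderón–Zygmund estimate gives the last inequality. ∎

**Lemma 3 (Newton step).** Let $2\le r<\infty$, $\epsilon\ge0$, $\lambda>0$ and $\epsilon+2\lambda\le\epsilon_r$. Let $z\in\mathcal G_\epsilon$, and let $y\in C^1(\mathbb R^n;\mathbb R^n)$ satisfy $|\nabla y|\le L$ in $\Omega$. Then there is $z'\in\mathcal G_{\epsilon+2\lambda}$ with
$$\|\nabla z'-\nabla y\|_r\le C\big(\|\det\nabla y-1\|_r+\|\nabla z-\nabla y\|_{2r}^2\big),\qquad C=C(\Omega,r,L,\lambda).$$

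*Proof.* Put
$$A=(\nabla y-\nabla z)(\nabla z)^{-1},\qquad\alpha=\|A\|_{2r},\qquad\beta=\|\operatorname{tr}A\|_r+\alpha^2.$$
If $\alpha=0$, take $z'=z$. Otherwise $\beta>0$. In $\Omega$ we have $\det(I+A)=\det\nabla y$ and $|A|\le C$, so $|\operatorname{tr}A|\le|\det\nabla y-1|+C|A|^2$. It therefore suffices to achieve $\|\nabla z'-\nabla y\|_r\le C\beta$.

*Construction.* Let $m$ be a large integer and $t_j=j/m$. No constant below depends on $m$. We define a path $z_t$ starting from $z_0=z$. Given $z_{t_j}$, apply Lemma 2 with $\Phi=z_{t_j}$ and $a_j=(y-z)\circ z_{t_j}^{-1}$, and call the resulting field $b_j$. Then solve
$$\partial_tz_t=b_j\circ z_t\qquad(t_j\le t\le t_{j+1}).$$

We have $\partial_t\nabla z_t=(\nabla b_j\circ z_t)\nabla z_t$. So the operator norm of $\nabla z_t$ is at most $\frac32e^{1/4}<2$, and $|\nabla z_t-I|\le\epsilon+2\lambda t$. By (8), $z_t(\Omega)\subset\Omega'$, where $b_j$ is divergence-free. Liouville's formula gives $\det\nabla z_t=1$ in $\Omega$. Thus $z_t\in\mathcal G_{\epsilon+2\lambda}$, and the construction continues up to $t=1$.

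*Estimates at the times $t_j$.* We have
$$\nabla a_j\circ z_{t_j}=A\,\nabla z\,(\nabla z_{t_j})^{-1}.\tag{9}$$
Lemma 2 therefore gives $\|\nabla b_j\|_{L^{2r}(B)}\le C\alpha$ for every $j$. Integration in time yields
$$\|\nabla z_t-\nabla z\|_{2r}\le C\alpha\qquad(0\le t\le1).\tag{10}$$
By (9), (10) and Hölder's inequality, $\|\nabla a_j\circ z_{t_j}-A\|_r\le C\alpha^2$. In particular, $\operatorname{div}a_j$ has norm at most $C\beta$ in $L^r(z_{t_j}(\Omega))$. The last estimate of Lemma 2 now gives
$$\|\nabla b_j-A\circ z_{t_j}^{-1}\|_{L^r(z_{t_j}(\Omega))}\le C\beta.\tag{11}$$

*Intermediate times.* Let $t\in[t_j,t_{j+1}]$. Then $|z_t-z_{t_j}|+|z_t^{-1}-z_{t_j}^{-1}|\le C/m$. The function $A$ is uniformly continuous on $\overline B$ and independent of $m$. Hence $A\circ z_t^{-1}-A\circ z_{t_j}^{-1}\to0$ uniformly on $B$ as $m\to\infty$. Moreover,
$$z_t(\Omega)\setminus z_{t_j}(\Omega)\subset z_{t_j}\big(\{x\notin\Omega:\operatorname{dist}(x,\Omega)\le C/m\}\big),$$
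and the measure of this set tends to $0$. Since $|\nabla b_j|\le\lambda$, (11) implies
$$\|\nabla b_j\circ z_t-A\|_r=\|\nabla b_j-A\circ z_t^{-1}\|_{L^r(z_t(\Omega))}\le C\beta+o(1)\tag{12}$$
as $m\to\infty$, uniformly in $j$ and $t$. Fix $m$ so that the $o(1)$ term is at most $\beta$.

*Conclusion.* Since $\nabla y=\nabla z+A\nabla z$,
$$\nabla z_1-\nabla y=\sum_j\int_{t_j}^{t_{j+1}}\Big[(\nabla b_j\circ z_t-A)\nabla z_t+A(\nabla z_t-\nabla z)\Big]dt.$$
By (10) and (12), its $L^r$ norm is at most $C\beta$. Take $z'=z_1$. ∎

*Proof of Theorem E.* Increasing $N$ decreases $\mathcal D=\mathcal D(w)$, so we may assume $N=2^{k+1}$ with an integer $k\ge1$. If $\mathcal D=0$, take $v=0$.

Otherwise apply (F1) to $w$ with $\lambda=1$. The set $\mathcal N\cup\{|\nabla w|>1\}$ has measure at most $C\mathcal D$. Outside this set, $\nabla\tilde w=\nabla w$ and $|\nabla w|\le1$. Extend $\tilde w$ to a Lipschitz map on $\mathbb R^n$, and mollify $x+\tilde w$ at a small enough scale. Using (7), we obtain a smooth map $y$ with $|\nabla y|\le C$ and
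$$\int|\nabla y-I-\nabla w|^2+\int|\nabla y-I|^N+\int|\det\nabla y-1|^2\le C\mathcal D.$$
Since $\det\nabla y$ is bounded, $\int|\det\nabla y-1|^r\le C_r\mathcal D$ for every $r\ge2$. Lemma 3 therefore gives the implication
$$\int|\nabla z-\nabla y|^{2r}\le C\mathcal D\quad\Longrightarrow\quad\int|\nabla z'-\nabla y|^r\le C'\mathcal D.$$

Fix a small $\epsilon$, depending on $\Omega$, $\delta$ and $k$. Start from $z=\mathrm{id}$, and apply this implication with $r=2^k,2^{k-1},\dots,2$ and $\lambda=\epsilon/(2k)$. We end with $z\in\mathcal G_\epsilon$ and $\|\nabla z-I-\nabla w\|_2^2\le C\mathcal D$. Then $v=z-x$ proves the first assertion.

Suppose $w\in V$. Let $O$ be the rotation in the polar decomposition of $\bar F=\langle\nabla z\rangle$. Near $I$ this rotation depends smoothly on the matrix, and it equals $I$ on symmetric matrices. Since $\langle\nabla w\rangle$ is symmetric,
$$|O-I|\le C|\operatorname{skw}\bar F|\le C\min(\epsilon,\mathcal D^{1/2}).$$
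So $v=O^Tz-x-\langle O^Tz-x\rangle$ belongs to $V$ and has all the required properties. ∎

## 5. Global stability of approximate equilibria

We first record a form of rigidity. For $p>1$ its first assertion is in [ADD]. The truncation proof also works for $p=1$.

**Lemma 4.** For $y\in W^{1,p}$ there is $R\in SO(n)$ with $\int g(|\nabla y-R|)\le C\int g(d(\nabla y))$. If $|\langle\nabla y\rangle-I|\le2d(\langle\nabla y\rangle)$, one may take $R=I$.

*Proof.* Apply (F1) with $\lambda=2\sqrt n$. Where $|\nabla y|>\lambda$ we have $d(\nabla y)\ge|\nabla y|/2\ge1$. So (7) gives
$$\int_{\mathcal N}(1+|\nabla y|)^p\le C\int g(d(\nabla y)).$$
Outside $\mathcal N$ the gradient $\nabla y=\nabla\tilde y$ is bounded, so $d(\nabla y)^2\le Cg(d(\nabla y))$ there. Hence $\int d(\nabla\tilde y)^2\le C\int g(d(\nabla y))$.

Let $R$ be given by (F3) for $\tilde y$. The first assertion follows from
$$\int g(|\nabla y-R|)\le\int|\nabla\tilde y-R|^2+C\int_{\mathcal N}(1+|\nabla y|)^p.$$
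Under the additional hypothesis, $|R-I|\le3|\langle\nabla y\rangle-R|$. Jensen's inequality and (1) give $g(|R-I|)\le C\int g(|\nabla y-R|)$, which proves the second assertion. ∎

**Lemma 5.** There is $c_2>0$ with the following property. For each $\eta>0$ there is $\delta>0$ such that, if $|A|,|s|\le\delta$ and $\det(I+A)=\det(I+A+X)=1$, then
$$W(I+A+X)-W(I+A)-\partial_A\Lambda(A,s):X\ge c_2\,g(d(I+X))-\eta\,g(|X|).$$

*Proof.* Put $c_2=\frac12\min(c_0,c_1)$, and let $\delta\le\kappa\le1$ be small.

Suppose $|X|\le\kappa$. Both determinants equal $1$, so the left side is
$$\Lambda(A+X,s)-\Lambda(A,s)-\partial_A\Lambda(A,s):X\ \ge\ Q(X)-o(1)|X|^2,$$
where $o(1)\to0$ uniformly as $\kappa\to0$. Comparison with the rotation $e^{\operatorname{skw}X}$ gives $d(I+X)\le|\operatorname{sym}X|+C|X|^2$. Hence $Q(X)\ge\frac{c_1}2d(I+X)^2-C\kappa^2|X|^2$. This proves the inequality once $\kappa=\kappa(\eta)$ is small. Fix such a $\kappa$.

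Suppose $|X|>\kappa$. By (W2) and (1), the left side is at least
$$\tfrac{c_0}2g(d(I+X))-C\delta^2-C\delta|X|.$$
By convexity, $g(|X|)\ge\kappa|X|\ge\kappa^2$. So the inequality holds for small $\delta$. ∎

Call $u\in W^{1,p}$ *centred* if $I$ is a rotation nearest to $I+\langle\nabla u\rangle$. In that case $\langle\nabla u\rangle$ is symmetric. For $H\in L^{p'}(\Omega;\mathbb M)$ put
$$J_H(u)=\int W(x,I+\nabla u)-H:\nabla u.$$
The next estimate is in the spirit of the small-strain stability results of [Zh, SS]. It allows arbitrary competitors and equilibria that are only approximate.

**Proposition 6.** There are $\delta\in(0,\frac18]$ and $c,C>0$, depending only on $\Omega$, $W$ and $p$, with the following property. Suppose that

* $v\in V$, $\det(I+\nabla v)=1$, $s$ is measurable, and $|\nabla v|,|s|\le\delta$;
* $H\in L^{p'}$ and $\Sigma\in L^2$ satisfy $|\langle\Sigma-H\rangle|\le\delta$ and $\int(\Sigma-H):\nabla\psi=0$ for all $\psi\in V$;
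* $|H|\le\delta$ in the case $p=1$.

Put $S=\partial_A\Lambda(x,\nabla v,s)$. Then every centred $u\in W^{1,p}$ satisfies
$$J_H(u)\ge J_H(v)+c\int g(|\nabla u-\nabla v|)-C\|S-\Sigma\|_2^2-C\tau(H).$$
Here $\tau(H)=\int_{\{|H|>\delta\}}|H|^{p'}$ if $p>1$, and $\tau(H)=0$ if $p=1$.

*Proof.* We may assume $\det(I+\nabla u)=1$ a.e., since otherwise $J_H(u)=\infty$. Put $\phi=u-v$ and $\mathcal I=\int g(|\nabla\phi|)<\infty$.

The matrix $X=\langle\nabla\phi\rangle$ is symmetric. If $|X|\le\frac12$, then $d(I+X)=|X|$. If $|X|>\frac12$, then, because $u$ is centred,
$$d(I+X)\ge|\langle\nabla u\rangle|-\delta\ge|X|-2\delta\ge|X|/2.$$
In both cases Lemma 4 applies to $x+\phi$ with $R=I$. Integrating the inequality of Lemma 5 therefore gives
$$J_H(u)-J_H(v)\ge(c_3-\eta)\,\mathcal I+\int(S-H):\nabla\phi,\tag{13}$$
where $c_3>0$ does not depend on $\eta$ or $\delta$.

Let $A_0=\operatorname{skw}\langle\Sigma-H\rangle$. Then $\int A_0:\nabla\phi=0$. Also $\int(\Sigma-H-A_0):\nabla\psi=0$ for all $\psi\in H^1$, since this holds on $V$ and on infinitesimal rigid motions. Let $\tilde\phi$ be the truncation (F1) of $\phi$ at level $1$. Testing with $\tilde\phi$ gives
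$$\int(S-H):\nabla\phi=\int(S-\Sigma):\nabla\tilde\phi+\int_{\mathcal N}(S-H-A_0):\nabla(\phi-\tilde\phi).\tag{14}$$
By (7), and because $\nabla\phi$ is bounded outside $\mathcal N$,
$$\int|\nabla\tilde\phi|^2+\int_{\mathcal N}\Big(|\nabla(\phi-\tilde\phi)|+|\nabla(\phi-\tilde\phi)|^p\Big)\le C\mathcal I.$$

By Young's inequality, the first term on the right of (14) has absolute value at most $\eta\mathcal I+C_\eta\|S-\Sigma\|_2^2$. In the second term we use $|S|+|A_0|\le C\delta$ and split $H$ according to whether $|H|\le\delta$. Young's inequality bounds this term by $(C\delta+\eta)\mathcal I+C_\eta\tau(H)$. Insert these bounds in (13), take $\eta=c_3/6$, and then take $\delta$ small. ∎

## 6. Proofs of Theorem A and Corollary B

### Proof of Theorem A

Fix $\delta$ as in Proposition 6, smaller than the radius of the ball in (W3)$_q$. Let $R\in SO(n)$, $H=hR^TG$ and $w=w_{h,R}$. All estimates below are uniform in $R$. By frame indifference,
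$$E_h\big(R(x+u)\big)=he_1(R)+J_H(u).\tag{15}$$

**Step 1: the formal solution has a small residual.** Each $Z_j$ is a polynomial in $R$ with coefficients in $L^{q/j}$. So there is $\Theta\in L^q$, independent of $R$, with $|Z_j(R)|\le\Theta^j$ for $j\le K$. Put
$$\theta=h\Theta,\qquad\Omega_h=\{\theta\le\delta/2\},\qquad\bar Z=\mathbf 1_{\Omega_h}Z^h.$$
On $\Omega_h$ we have $|Z^h|\le2\theta\le\delta$.

If $f$ is a bounded function with $f(t)\to0$ as $t\to0$, dominated convergence gives
$$\int f(\theta)\,\theta^q=o(h^q).\tag{16}$$

Define
$$\ell=\sum_{k=2}^Mh^k[t^k]\Lambda(Z^t),\qquad\Xi=\sum_{j=1}^Kh^j[t^j]D\Lambda(Z^t).$$
Since $[t^j]D\Lambda(Z^t)=D\Lambda_2(Z_j)+[t^j]D\Lambda(\sum_{i<j}t^iZ_i)$, the recursion (3) says that
$$\int\Xi\cdot(\nabla\psi,\sigma)=\int H:\nabla\psi\qquad\text{for all }\psi\in V,\ \sigma\in L^2.\tag{17}$$
Taking $\psi=0$ shows that $\Xi=(\Sigma,0)$ for some $\Sigma\in L^2(\Omega;\mathbb M)$. Also $\|\Sigma\|_2\le Ch$.

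On $\Omega_h$, Taylor's theorem and the inequality $K+1\le M$ give
$$|\Lambda(Z^h)-\ell|\le C\big(\omega(2\theta)\theta^M+\theta^{M+1}\big),\qquad|D\Lambda(Z^h)-\Xi|\le C\big(\omega(2\theta)\theta^{M-1}+\theta^{K+1}\big).$$
Outside $\Omega_h$ we have $\bar Z=0$, $|\ell|\le C\theta^M$ and $1+|Z^h|+|\Xi|\le C\theta^K$.

The exponents satisfy $2K\le M\le q<M+1\le2K+2$ and $2(q-1)\ge q$. So (16) yields
$$\int|\Lambda(\bar Z)-\ell|+\int|D\Lambda(\bar Z)-\Xi|^2+\int_{\Omega\setminus\Omega_h}\big(1+|Z^h|^2+|\Xi|^2\big)=o(h^q).\tag{18}$$

**Step 2: restoring incompressibility.** On $\Omega_h$, the scalar component of $D\Lambda(\bar Z)-\Xi$ is $\det(I+\nabla w)-1$. Take $N=2K+2>q$. By (16) and (18), $\mathcal D(w)=o(h^q)$.

Let $v\in V$ be given by Theorem E. Put
$$s=\mathbf 1_{\Omega_h}\pi_{h,R},\qquad Y=(\nabla v,s),\qquad S=\partial_A\Lambda(Y).$$
Both $Y$ and $\bar Z$ take values in the convex set $\{|A|\le\delta,\ |s|\le\delta\}$, on which $D^2\Lambda$ is bounded. Theorem E and (18) give
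$$\|\nabla v-\nabla w\|_2^2+\|Y-\bar Z\|_2^2+\|S-\Sigma\|_2^2=o(h^q).\tag{19}$$

**Step 3: the energy of $v$.** Since $\det(I+\nabla v)=1$, we have $W(I+\nabla v)=\Lambda(Y)$. By Taylor's theorem, (18), (19) and the Cauchy–Schwarz inequality,
$$\begin{aligned}\int\Lambda(Y)&=\int\Lambda(\bar Z)+\int D\Lambda(\bar Z)\cdot(Y-\bar Z)+o(h^q)\\&=\int\ell+\int\Xi\cdot(Y-Z^h)+o(h^q).\end{aligned}$$
Since $Y-Z^h\in\mathcal H$, identity (17) gives $\int\Xi\cdot(Y-Z^h)=\int H:\nabla(v-w)$. Therefore
$$J_H(v)=\int\ell-\int H:\nabla w+o(h^q)=\sum_{k=2}^Mh^ke_k(R)+o(h^q).\tag{20}$$
By (15), (19) and (20), the map $y=R(x+v)$ satisfies (ii).

**Step 4: the lower bound.** Given $y\in W^{1,p}$, take $R=R_y$. Then $u=R^Ty-x$ is centred. For small $h$, the fields $v,s,H,\Sigma$ satisfy the hypotheses of Proposition 6.

If $p>1$, put $r=\max(q,p')$. Then $G\in L^r$, and
$$\tau(H)\le Ch^r\int_{\{h|G|>\delta\}}|G|^r=o(h^q).$$
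Proposition 6, together with (15), (19) and (20), gives
$$E_h(y)\ge P_h(R)+c\int g(|\nabla u-\nabla v|)-o(h^q),$$
with a remainder independent of $y$. By (1),
$$g(|\nabla u-\nabla w|)\le2g(|\nabla u-\nabla v|)+2|\nabla v-\nabla w|^2,$$
so (i) follows from (19). Statements (4) and (5) follow directly from (i) and (ii). ∎

### Proof of Corollary B

By [MM, Proposition 4.1], $\mathcal R$ is a compact submanifold of $SO(n)$ with tangent space
$$T_{R_0}\mathcal R=\{R_0A:\ A\text{ skew},\ \mathcal L(R_0A^2x)=0\}.$$
This is the kernel of the Hessian of $e_1$ at $R_0$. So the Hessian is positive definite in the normal directions, and compactness gives
$$e_1(R)-m_1\ge c\operatorname{dist}(R,\mathcal R)^2.$$

Let $R\in SO(n)$, let $R_0\in\mathcal R$ be nearest to $R$, and put $\sigma=|R-R_0|$. Since $e_2$ is Lipschitz on $SO(n)$, Young's inequality gives
$$P_h(R)\ge hm_1+\tfrac c2h\sigma^2+h^2e_2(R_0)-Ch^3.$$
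On the other hand, $\min P_h\le hm_1+h^2m_2+Ch^3$. Together with (4), these bounds give the energy estimate.

Now take $R=R_y$. Inequality (5) yields
$$h\sigma^2+h^2\big(e_2(R_0)-m_2\big)\le C(h^2\varepsilon+h^3),\qquad\int g\big(|R^T\nabla y-I-\nabla w_{h,R}|\big)\le Ch^2\varepsilon.$$
The first inequality gives the bounds on $\sigma$ and $e_2(R_0)$. By (1), a bound $\int g(|X|)\le t\le1$ implies $\|X\|_p\le C\sqrt t$. We also have $\|\nabla w_{h,R}-h\nabla u_1(R_0)\|_2\le Ch(h+\sigma)$. This proves the estimate for $U=h^{-1}(R^T\nabla y-I)$.

Assume (L), so that $R_0=I$. Then $\nabla v=h^{-1}(R-I)+RU$. The identity $\operatorname{sym}(R-I)=-\frac12(R-I)^T(R-I)$ gives $h^{-1}|\operatorname{sym}(R-I)|\le C(\varepsilon+h)$. This proves (6).

The function $h^{-1}P_h(R)$ is analytic in $(h,R)$. At $h=0$ it has the unique minimizer $I$, which is nondegenerate. By the implicit function theorem, its minimizer and its minimum are analytic in $h$ near $0$. With (4), this gives the expansion of $\inf E_h$.

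Finally, the derivative of $e_2$ at $I$ in the direction $A$ is $-\mathcal L(Au_*)$. So for $q\ge3$ and bounded skew $A$,
$$P_h(e^{hA})=hm_1+h^2m_2+h^3\big(e_3(I)-\tfrac12\mathcal L(A^2x)-\mathcal L(Au_*)\big)+O(h^4).$$
The minimizing rotation has this form, which proves the formula for $m_3$. ∎

## 7. Proof of Theorem D

Since $k>n/2$, the map $Z\mapsto D\Lambda(\cdot,Z)$ is smooth near $0$ in $H^k$. By (F5), so is the map
$$(Z,F)\longmapsto Z+T\big(D\Lambda(Z)-D\Lambda_2(Z)\big)-T(F^TG,0)$$
from $H^k\times\mathbb M$ to $H^k$. Its derivative in $Z$ at the origin is the identity. The implicit function theorem gives a smooth family of zeros
$$Z(F)=(\nabla v_F,s_F)\in\mathcal H\cap H^k,\qquad Z(0)=0.$$
The Taylor coefficients of $t\mapsto Z(tR)$ satisfy (3), so they are the $Z_j(R)$. By (2),
$$\det(I+\nabla v_F)=1,\qquad\int\big(\partial_A\Lambda(Z(F))-F^TG\big):\nabla\psi=0\quad\text{for all }\psi\in V.$$

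Define the smooth function
$$\varphi(F)=\int\Lambda(Z(F))-F^TG:(I+\nabla v_F).$$
For $R\in SO(n)$ we have $\varphi(hR)=E_h(R(x+v_{hR}))$.

For small $h$, apply Proposition 6 with $v=v_{hR}$, $s=s_{hR}$, $H=hR^TG$ and $\Sigma=S$. Both error terms vanish. So every $y\in W^{1,p}$ satisfies, with $R=R_y$,
$$E_h(y)\ge\varphi(hR)+c\int g\big(|R^T\nabla y-I-\nabla v_{hR}|\big).$$
Hence the minimizers of $E_h$ are exactly the translates of the maps $R(x+v_{hR})$, where $R$ minimizes $\varphi(hR)$ on the compact set $SO(n)$. This proves existence, and Taylor's theorem gives the expansion.

These maps are $C^1$ embeddings. Indeed $H^k\subset C^0(\overline\Omega)$, and the Lipschitz constant of $v_{hR}$ on $\overline\Omega$ is $O(h)$.

The function $h^{-1}\varphi(hR)$ extends smoothly to $h=0$, with value $e_1(R)$. Under (L), $e_1$ has a unique and nondegenerate minimizer. So the minimizing rotation is unique for small $h$. ∎

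## 8. Proof of Theorem C

**The data.** Let $\Omega$ be the unit ball. For $\det F=1$ put $W_1(F)=|F|^2-n$. In terms of the singular values $\lambda_i$, the inequality of arithmetic and geometric means gives
$$W_1(F)=\sum(\lambda_i-1)^2+2\Big(\sum\lambda_i-n\Big)\ge d(F)^2.$$
Let $W_2=W_1$ where $d(F)\le\epsilon$, and $W_2=\infty$ elsewhere. The small constant $\epsilon$ is fixed below. Both energies satisfy (W1), (W2) and (W3)$_q$ for all $q$.

Put $\beta=1+n/s<n$, $\psi(x)=|x|^{-\beta}$ and $\mathbf e=(1,0,\dots,0)$. Define
$$\mathcal L(y)=\int\operatorname{div}y+\int(\psi-\langle\psi\rangle)\,y_1.$$
This is a uniform boundary tension plus a body force. Integration by parts shows that it corresponds to
$$G=I+\frac{1-|x|^{-\beta}}{n-\beta}\,\mathbf e\otimes x,$$
which lies in $L^q$ for all $q<s$. Since $\psi$ is even, $\mathcal L(Fx)=|\Omega|\operatorname{tr}F$. So (L) holds.

**Regularity.** For $2\le r<\infty$, the operator $T$ preserves the class of $L^r$ fields that are smooth on $\overline\Omega\setminus\{0\}$. To see this, multiply the datum by a cutoff supported near the origin and equal to $1$ around it. Solve the constant-coefficient Stokes system in $\mathbb R^n$ with this piece. By Calderón–Zygmund theory, the gradient and the pressure lie in $L^r$ and are smooth away from $0$. What remains is a traction problem with smooth data, to which (F5) applies. Induction in (3) now gives $q$-regularity for $2\le q<s$.

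**A local competitor.** Let $\mathcal A=\{1<|x|<2\}$. Choose a nonzero $\chi\in C_c^\infty(\mathcal A\cap\{x_2>0\})$ with $\chi\ge0$, and put $b=(\partial_2\chi,-\partial_1\chi,0,\dots,0)$. Then $\operatorname{div}b=0$ and
$$\int_{\mathcal A}\psi\,b_1=-\int_{\mathcal A}\chi\,\partial_2\psi>0.$$
Let $\phi$ be the flow of $b$ at a small positive time. It is a volume-preserving diffeomorphism of $\mathcal A$, equal to the identity near $\partial\mathcal A$, and
$$\kappa=\int_{\mathcal A}\psi\;\mathbf e\cdot(\phi(x)-x)\,dx>0.$$

Put $r=(h/L)^{s/n}$, where $L$ is a large constant and $h$ is so small that $2r<1$.

Let $E_h^{(2)}(y)<\infty$, so that $d(\nabla y)\le\epsilon$ a.e. Apply (F3) and Poincaré's inequality on $\mathcal A$, and rescale. On $r\mathcal A$ we obtain
$$y_1=a\cdot x+\text{const}+\tilde y,\qquad|a|=1,\qquad\|\tilde y\|_{L^1(r\mathcal A)}\le C\epsilon r^{n+1}.$$
Choose a rotation $O$ with $O\mathbf e=a$. Let $\phi_r(x)=rO\phi(O^Tx/r)$ on $r\mathcal A$, and $\phi_r(x)=x$ elsewhere.

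Composition with $\phi_r$ preserves the constraint $\det\nabla y=1$, and it changes neither $\int y_1$ nor $\int\operatorname{div}y$. Since $\psi$ is radial and homogeneous,
$$\mathcal L(y\circ\phi_r)-\mathcal L(y)=\int_{r\mathcal A}\psi\,(y_1\circ\phi_r-y_1)\ge(\kappa-C\epsilon)\,r^{n-n/s}.$$
Fix $\epsilon\le1$ with $C\epsilon\le\kappa/2$. The gradient of $y\circ\phi_r$ is bounded by a fixed constant, so the stored energy increases by at most $Cr^n$. Since $hr^{-n/s}=L$, for large $L$ we get
$$E_h^{(1)}(y\circ\phi_r)\le E_h^{(2)}(y)+r^n\big(C-\tfrac\kappa2L\big)\le E_h^{(2)}(y)-(h/L)^s.$$
Taking the infimum over $y$ proves the energy gap.

**The strain.** Test the linear equation for $u_*$ with the divergence-free field $rb(x/r)$. This gives
$$r^{n-n/s}\int_{\mathcal A}\psi\,b_1\le Cr^{n/2}\|\mathbb E(u_*)\|_{L^2(r\mathcal A)},$$
so $\|\mathbb E(u_*)\|_{L^2(r\mathcal A)}\ge cLr^{n/2}/h$.

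If $E_h^{(2)}(x+hv)<\infty$, then $|\nabla v|\le C/h$, and so $\|\mathbb E(v)\|_{L^2(r\mathcal A)}\le Cr^{n/2}/h$. For large $L$ we conclude that
$$\|\mathbb E(v)-\mathbb E(u_*)\|_2\ge r^{n/2}/h=L^{-s/2}h^{s/2-1}.\qquad∎$$
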